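\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{open}[theorem]{Open problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\U}{\mathrm{U}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\gT}{\mathsf{T}}
\newcommand{\gX}{\mathsf{X}}
\newcommand{\CNOT}{\mathsf{CNOT}}

\title{Four qubits are enough for Clifford+T\\[2mm]
\large\it ...or how to get by when the LEGO is already glued}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In their survey of the ZX-calculus, Coecke, Horsman, Kissinger and Wang conjectured that rules on two qubits cannot prove all equations between larger circuits, and they expected the rules to get worse with more qubits. For Clifford+T circuits it has since been shown that a rule on four qubits is unavoidable. No complete set of rules was known beyond two qubits, and it was open whether the rules ever stop growing.

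They stop at four. We prove that finitely many rules, each on at most four qubits, are complete for ancilla-free Clifford+T circuits on any number of qubits. On the way we give explicit generators and relations for $\U_N(\Z[1/\sqrt2,i])$ for every $N$, which was open for $N\geq5$. We also show that Toffoli, Toffoli+Hadamard and real-Clifford+CH circuits behave in the opposite way: without ancillas, none of them has a finite complete set of rules.
\end{abstract}

\section{Introduction}

Suppose two circuits compute the same unitary, and you would like to show this by replacing one small piece at a time. If you are happy to leave the world of circuits, the ZX-calculus will do it for you \cite{JPV}. Coecke, Horsman, Kissinger and Wang \cite{CHKW} argue that you should leave, comparing spiders to LEGO bricks and gates to bricks that have been glued together. Their exhibit is the unwieldy rule set for two-qubit Clifford+T circuits \cite{BS2}, and their Conjecture 2.1 says that two-qubit rules can never be complete for more qubits.

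Later work backed them up. With arbitrary phase gates, circuits do have a complete theory \cite{CHMPV}, but Cl\'ement, Delorme and Perdrix showed that without ancillas its rules must act on unboundedly many qubits \cite{CDP}. For Clifford+T their argument forces a rule on at least four qubits, which confirms the conjecture. There was no upper bound at all. A recent account \cite{Wielding} records that no complete axiomatisation of Clifford+T is known, and asks whether it takes arbitrarily many qubits or only four.

So how bad does it get? We have three results.
\begin{enumerate}
\item[(1)] Clifford+T circuits have a finite complete set of rules on at most four qubits, matching the lower bound (Theorem~\ref{thm:main}). Derivations use no ancillas and never leave the gate set. To our knowledge, this is the first finite axiomatisation of ancilla-free circuits over a finite universal gate set.
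\item[(2)] The unitary groups over $\Z[1/\sqrt2,i]$ are presented, in every dimension, by Greylyn's relations for dimension four \cite{Greylyn} and two extra relations on five coordinates (Theorem~\ref{thm:pres}). This solves a problem left open in \cite{Greylyn,BSn}.
\item[(3)] For Toffoli, Toffoli+Hadamard and real-Clifford+CH circuits, rules on boundedly many qubits are never complete (Theorem~\ref{thm:real}). The last case answers a question of Cl\'ement \cite{Clement}.
\end{enumerate}

We state (1) in Section~\ref{sec:circ} and prove (2) in Sections~\ref{sec:rules} and~\ref{sec:peaks}. Sections~\ref{sec:tools} and~\ref{sec:compl} deduce (1) from (2), and Section~\ref{sec:real} proves (3). Section~\ref{sec:history} says where the ideas came from. Our proof gives a procedure for producing the four-qubit rules, but we do not print the resulting list.

\section{Glued LEGO: circuits and their rules}\label{sec:circ}

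\paragraph{Circuit language.} Put $\omega=e^{i\pi/4}$. A \emph{circuit} on $n\geq1$ wires is a word in the gates
\[
\gH=\tfrac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad
\gT=\begin{pmatrix}1&0\\0&\omega\end{pmatrix},\qquad \CNOT,
\]
placed on any wires. A \emph{rule of width $k$} is an equation between two $k$-wire circuits with the same matrix, global phase included. It may be applied inside a larger circuit, on any $k$ of the wires. Gates on disjoint wires may always be exchanged. A set of rules is \emph{complete} if it can rewrite any circuit into any other with the same matrix.

If you prefer to have wire crossings and the scalar $\omega$ as primitives, nothing changes. Rules of width at most two trade them for three $\CNOT$s and for $(\gH\gT^2)^3$.

\begin{theorem}\label{thm:main}
Some finite set of rules of width at most four is complete for Clifford+T circuits on every number of wires. No set of rules of width at most three is.
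\end{theorem}

\paragraph{Three won't do.} The second sentence is due to \cite[Cor.~4.7]{CDP}, and is quick to see. On three wires $\gT$ has determinant $-1$ and the other gates have determinant $1$. So rules of width at most three preserve the parity of the number of $\gT$ gates. On four wires, use $\CNOT$s to apply $\gT$ once to each of the 15 non-zero parities of the input. Any input makes 0 or 8 of these parities odd, so this circuit is the identity. But 15 is odd.

\paragraph{What circuits compute.} Let $R=\Z[1/\sqrt2,i]$. Write $\U_N$ for the unitary $N\times N$ matrices \emph{over $R$}, and $\SU_N$ for those of determinant one. For a set $I$ of coordinates, $\U_I$ and $\SU_I$ are the subgroups that fix all other basis vectors. Let $G_n$ be the group of matrices of $n$-wire circuits.

\begin{fact}[Giles and Selinger {\cite[Cor.~2]{GS}}]\label{fact:GS}
$G_n$ consists of the elements of $\U_{2^n}$ whose determinant is a power of $\omega^{2^{n-1}}$. So $G_n\supseteq\SU_{2^n}$, with equality for $n\geq4$.
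\end{fact}

\section{Basic matrix rules}\label{sec:rules}

For the next three sections we forget about wires, and all indices refer to coordinates.

\paragraph{Generators.} The matrix $\omega_j$ multiplies coordinate $j$ by $\omega$, the matrix $X_{jk}=X_{kj}$ swaps coordinates $j$ and $k$, and $H_{jk}$ applies $\gH$ to the ordered pair of coordinates $(j,k)$. Products of $\omega$'s and $X$'s are called \emph{monomials}.

\paragraph{The old rules.} These are Greylyn's relations \cite{Greylyn}, repackaged. Different letters denote different indices.
\begin{itemize}
\item[(M)] $\omega_j^8=X_{jk}^2=1$ and $\omega_j\omega_k=\omega_k\omega_j$. Conjugating any generator by $X_{jk}$ exchanges $j$ and $k$ in its indices.
\item[(H1)] $H_{jk}$ commutes with $\omega_l$, with $\omega_j\omega_k$ and with $H_{lm}$.
\item[(H2)] $H_{jk}^2=1$, \quad $H_{jk}\omega_k^4H_{jk}=X_{jk}$, \quad $(H_{jk}\omega_k^2)^3=\omega_j\omega_k$.
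\item[(H3)] $H_{12}H_{34}H_{13}H_{24}=H_{13}H_{24}H_{12}H_{34}$.
\end{itemize}
Rule (M) contains the usual presentation of the wreath product $\Z_8\wr S_N$, so it proves all equations between monomials.

\paragraph{The new rules.} Put $\rho_\pm=1\pm i\sqrt2$, so that $|\rho_\pm|^2=3$. For either choice of sign, the word
\[
V_{jk}:=\omega_k^{\pm2}H_{jk}\omega_k^{\pm1}H_{jk}\omega_k^{\mp1}H_{jk}\omega_k^{\mp2}
\qquad\text{acts on $(j,k)$ as}\qquad
\frac12\begin{pmatrix}1&\rho_\mp\\ \rho_\pm&-1\end{pmatrix}.
\]
Set $K=H_{13}V_{34}H_{15}$ and $L=V_{54}\,\omega_4^4H_{23}$. We add one rule for each sign:
\begin{itemize}
\item[(H4)] $(LKH_{12})\,X_{23}=X_{35}\,(LKH_{12})$.
\end{itemize}
To check it, recall that $X_{jk}$ is the reflection in $e_j-e_k$, and compute
\[
e_2-e_3\ \xmapsto{H_{12}}\ \big(\tfrac1{\sqrt2},-\tfrac1{\sqrt2},-1,0,0\big)
\ \xmapsto{K}\ \big(0,-\tfrac1{\sqrt2},\tfrac1{\sqrt2},-\tfrac{\rho_\pm}2,\tfrac12\big)
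\ \xmapsto{L}\ e_5-e_3.
\]

Let $\Gamma_N$ be the abstract group given by those generators and rules whose indices are at most $N$. By (M), the rules hold with their indices permuted. So the generators with indices in $I$ generate a homomorphic image $\Gamma_I$ of $\Gamma_{|I|}$.

\begin{theorem}\label{thm:pres}
For every $N\geq1$, the natural map $\Gamma_N\to\U_N$ is an isomorphism.
\end{theorem}

\paragraph{A little arithmetic.} Let $\OO=\Z[\omega]$ and $\delta=1-\omega$. This is a prime with $\OO/\delta=\Z_2$ and $R=\OO[1/\delta]$. Write $\nu$ for the $\delta$-adic valuation. Then $\nu(\sqrt2)=2$ and $\nu(2)=4$, while $\nu(1-\omega^t)$ is $1$ for odd $t$, $2$ for $t=\pm2$, and $4$ for $t=4$. Conjugation preserves $\nu$, and non-zero real elements have even valuation. Adding two elements of the same finite valuation raises the valuation.

Call $u$ \emph{odd} if $\nu(u)=0$ and \emph{even} if $\nu(u)>0$. A vector is even if all its entries are. If $x\in\OO^N$ and $\|x\|^2$ is even, then $x$ has an even number of odd entries.

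\begin{lemma}\label{lem:types}
Let $u,u'$ be odd.
\begin{enumerate}
\item[(a)] $u\equiv\omega^tu'\pmod{\delta^3}$ for exactly one $t$ modulo 4.
\item[(b)] $|u|^2\equiv1$ or $3\pmod{\delta^6}$. Call this residue the \emph{type} of $u$. Then $u,u'$ have the same type iff $u\equiv\omega^tu'\pmod{\delta^5}$ for some $t$.
\item[(c)] If $\nu(u-u')\geq3$, then $u,u'$ have the same type iff $\nu(u-u')\geq4$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) There are four units modulo $\delta^3$, and $\omega$ has order four there.

(b) There are 16 units modulo $\delta^5$, and $\omega$ generates a subgroup of index two. Real multiples of $\delta^5$ are multiples of $\delta^6$, so $|u|^2$ modulo $\delta^6$ depends only on the coset of $u$. The elements $1$ and $\rho_+$ give the two different values $1$ and $3$.

(c) Only $\pm1$ among the powers of $\omega$ are $1$ modulo $\delta^3$, and $u\equiv\pm u'\pmod{\delta^5}$ for some sign iff $u\equiv u'\pmod{\delta^4}$.
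\end{proof}

\section{The matrix rules are complete}\label{sec:peaks}

A word, applied to a vector one letter at a time, takes the vector on a walk. The plan is to flatten such walks using the rules.

\paragraph{Heights and descents.} The \emph{height} of a non-zero $x\in R^N$ is $(k,m)$, where $-k$ is the least valuation of an entry and $m$ entries attain it. Heights are ordered lexicographically, and monomials preserve them. When working at one height we rescale by $\delta^k$, so that $x\in\OO^N$ has $m$ odd entries.

A \emph{step} is an element $\mu H_{jk}\mu'$ of $\Gamma_N$ with $\mu,\mu'$ monomials. It mixes one pair of input coordinates. By (M), (H1) and (H2), every step mixing the pair $\{j,k\}$ can be written as $\mu H_{jk}\omega_k^t$ with $0\leq t<4$. A \emph{descent} at $x$ is a step that lowers its height.

For $a,b\in\OO$, the numbers $(a\pm b)/\sqrt2$ are both outside $\OO$, both odd, or both even, according as $\nu(a-b)$ is less than, equal to, or greater than 2. So descents mix pairs of odd entries. By Lemma~\ref{lem:types}(a), each such pair has exactly one descent, up to a monomial on the left.

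Fix a height $h$. An element $g\in\Gamma_N$ is \emph{low} at $y$ if some word for $g$, applied to $y$, visits only heights below $h$, both ends included. For $x$ of height $h$, call two descents $D,D'$ at $x$ \emph{equivalent} if $D'D^{-1}$ is low at $Dx$. This amounts to an equivalence relation $\sim$ on pairs of odd positions. We call $x$ \emph{tame} if it has a descent and all its descents are equivalent. Monomials preserve tameness.

\begin{lemma}[Flattening]\label{lem:flat}
Suppose a walk has maximal height $h$, its ends are below $h$, and its vectors of height $h$ are tame. Then the corresponding element of $\Gamma_N$ is low at the starting vector.
\end{lemma}
\begin{proof}
At each visited vector $x$ choose a descent $D_x$ if $x$ has height $h$, and put $D_x=1$ otherwise. It suffices to show, for each letter $g$ taking $x$ to $y$, that $D_ygD_x^{-1}$ is low at $D_xx$. This is clear if $x$ and $y$ are both below $h$. Otherwise, inverting if necessary, let $x$ have height $h$. By tameness we may re-choose the descents to suit this one letter.

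If $y$ is below $h$, take $D_x=g$. If $g$ is a monomial, take $D_y=D_xg^{-1}$. What remains is $g=H_{jk}$ with $y$ of height $h$, so that $x_j,x_k,y_j,y_k$ are all even or all odd.

If they are even, take $D_x=D_y=H_{lm}\omega_m^t$, a descent on a necessarily disjoint pair. Then $D_ygD_x^{-1}=g$ is a single letter between vectors below $h$.

If they are odd, then $\nu(x_j-x_k)=2$. Hence $x_j\equiv ix_k\pmod{\delta^3}$, and $D_x=H_{jk}\omega_k^2$ is a descent. By (H2), $D_xg^{-1}=H_{jk}\omega_k^2H_{jk}$ is a step. It takes $y$ to $D_xx$, so it can serve as $D_y$.
\end{proof}

\paragraph{Easy peaks.} Most vectors are tame because of the old rules alone.

\begin{lemma}\label{lem:easy}
Let $x\in\OO^N$ have a positive even number $m$ of odd entries. If $m\neq4$, or if $m=4$ and each type occurs an even number of times, then $x$ is tame.
\end{lemma}
\begin{proof}
Descents $D,D'$ on disjoint pairs can be chosen to commute, and then $D'D^{-1}=D^{-1}D'$ is low at $Dx$. So disjoint pairs are equivalent. For $m=2$ there is only one pair. For $m\geq6$, two overlapping pairs are both disjoint from a third.

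For $m=4$, put the odd entries $a,b,c,d$ in positions 1 to 4, in any order. It suffices to show $\{1,2\}\sim\{1,3\}$. Adjust phases so that the four entries agree modulo $\delta^3$. By Lemma~\ref{lem:types}(c), an even number of $b-a$, $c-a$, $d-a$ have valuation exactly 3, so $\nu(a+b+c+d)\geq4$. Negating $d$ if necessary makes this at least 5. Now the first four entries of $H_{13}H_{24}H_{12}H_{34}x$ are
\[
\tfrac12(a+b+c+d),\quad\tfrac12(a-b+c-d),\quad\tfrac12(a+b-c-d),\quad\tfrac12(a-b-c+d).
\]
So this vector is even, as are $H_{12}H_{34}x$ and $H_{13}H_{24}x$. By (H3),
\[
H_{13}H_{12}^{-1}=H_{24}\,(H_{12}H_{34})\,(H_{13}H_{24})\,H_{34}.
\]
Applied to $H_{12}x$, the word on the right visits only even vectors between its ends, since their entries all come from those three vectors.
\end{proof}

\begin{lemma}\label{lem:four}
Let $y\in R^4$ satisfy $\nu(\|y\|^2)\geq6$, and let $g\in\Gamma_4$. If $y$ and $gy$ are even, then some word for $g$, applied to $y$, visits only even vectors.
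\end{lemma}
\begin{proof}
A visited vector that is not even has height $(k,m)$ with $k\geq0$. After rescaling, its squared norm is still $0$ modulo $\delta^6$. So $m$ is even. If $m=4$, the four types add up to $0$ modulo 4, so each occurs an even number of times. Thus every such vector is tame. Apply Lemma~\ref{lem:flat} repeatedly; only finitely many heights with $k\geq0$ lie below a given one.
\end{proof}

\paragraph{The hard peak.} With five or more coordinates, the types can split three against one. This is the case that (H4) is for.

\begin{lemma}\label{lem:hard}
If $x\in\OO^N$ has four odd entries and $\nu(\|x\|^2)\geq8$, then $x$ is tame.
\end{lemma}
\begin{proof}
By Lemmas~\ref{lem:easy} and~\ref{lem:types}(b), we may assume that $x$ begins with odd entries $a,b,c,d$, where $a\equiv b\equiv c\pmod{\delta^5}$ and $d$ has the other type. Each pair of odd positions is equivalent to its complement, and the roles of $a,b,c$ are symmetric. So again it suffices to show $\{1,2\}\sim\{1,3\}$.

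Call the other entries the \emph{tail}. A step on the tail commutes with $H_{12}$ and $H_{13}$, so we may apply it to $x$ without changing the question, provided the tail stays even. Two tail entries of the same valuation can both be raised in valuation by such a step. Hence we may assume that each of the valuations $1,2,3$ occurs at most once in the tail.

We have $|a|^2+|b|^2+|c|^2+|d|^2\equiv2\pmod{\delta^6}$, which has valuation 4. Since $\nu(\|x\|^2)\geq8$, the tail has no entry of valuation 1 and exactly one of valuation 2. Write that entry as $\sqrt2e$, with $e$ odd, and put it in position 5.

\medskip\noindent\emph{Case 1: the tail has an entry $z$ of valuation 3.} Put it in position 6. The step $s=H_{56}\omega_6^t$ creates two odd entries $e\pm\omega^tz/\sqrt2$, which have the same type by Lemma~\ref{lem:types}(c). Changing $t$ from 0 to 2 changes them by elements of valuation 3, and so changes this type. Choose $t$ to give them the type of $d$. Then $sx$ has one type in positions $1,2,3$ and the other in $4,5,6$.

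For each pair of these six positions, fix a descent at $sx$ that uses only those two indices, taking $s^{-1}$ for $\{5,6\}$. For a perfect matching $M$ of the six positions, let $D_M$ be the product of its three commuting descents.

Suppose $M$ and $M'$ share a pair of mixed type. The descent on that pair leaves four odd entries, two of each type. That vector has the height of $x$ and is tame by Lemma~\ref{lem:easy}. So $D_{M'}D_M^{-1}$ is low at $D_Msx$, for the height of $x$. Consecutive matchings in the list
\[
12|34|56,\qquad 15|26|34,\qquad 15|24|36,\qquad 13|24|56
\]
share a mixed pair. Composing the three low elements, and cancelling $s^{-1}$, connects the descents $12|34$ at $x$ to the descents $13|24$. Hence $\{1,2\}\sim\{1,3\}$.

\medskip\noindent\emph{Case 2: there is no such entry.} Then the squared norm $q$ of the first five entries has $\nu(q)\geq8$. We claim that, after multiplying $d$ and $e$ by powers of $\omega$, some $\sigma\in\{\rho_+,\rho_-\}$ satisfies
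\begin{equation}\label{eq:nine}
\nu(a+b+c+\sigma d+2e)\geq9.
\end{equation}

Put $A=a+b+c\equiv-a\pmod{\delta^5}$. Both $A$ and $\sigma d$ have the type of $a$, so we can choose the phase of $d$ to give $w=A-\sigma d$ valuation at least 5. One phase works for both $\sigma$, since $\nu(\rho_+-\rho_-)=6$. Then $u=(A+\sigma d)/2=\sigma d+w/2$ is odd. The identities
\begin{align*}
3(|a|^2+|b|^2+|c|^2)&=|A|^2+|a-b|^2+|b-c|^2+|a-c|^2,\\
2|A|^2+6|d|^2&=4|u|^2+|w|^2
\end{align*}
give
\begin{equation}\label{eq:norm}
6q\equiv4(|u|^2+3|e|^2)+|w|^2\pmod{\delta^{14}}.
\end{equation}
The first term on the right has valuation at least 14 if $u$ and $e$ have the same type, and exactly 12 otherwise. Since $\nu(6q)\geq12$, we get $\nu(w)\geq6$ for both $\sigma$. The two values of $w$ differ by an element of valuation 6. So $\nu(|w|^2)$ is 12 for one choice of $\sigma$ and at least 14 for the other.

Real multiples of $\delta^{12}$ fall into just two classes modulo $\delta^{14}$, so one of these choices has $|w|^2\equiv6q$. For that choice, \eqref{eq:norm} says that $u$ and $e$ have the same type. Choosing the phase of $e$ so that $\nu(u+e)\geq5$ gives \eqref{eq:nine}.

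Now take the sign in (H4) for which $\rho_\mp=\sigma$. That rule says
\[
H_{12}X_{23}H_{12}^{-1}=K^{-1}YK,\qquad\text{where}\quad K\in\Gamma_{\{1,3,4,5\}},\quad Y=L^{-1}X_{35}L\in\Gamma_{\{2,3,4,5\}}.
\]
Here $H_{12}$ and $H_{12}X_{23}$ are descents at $x$ on $\{1,2\}$ and $\{1,3\}$. So we must show that this element is low at $H_{12}x$. Consider the vectors
\[
y_1=H_{12}x,\qquad y_2=Ky_1,\qquad y_3=Yy_2,\qquad y_4=K^{-1}y_3=H_{12}X_{23}x.
\]
Each of the three moves leaves out one of the first five coordinates. The entries left out are, in order,
\[
\frac{a-b}{\sqrt2}\ \text{(position 2)},\qquad
\frac{a+b+c+\sigma d+2e}{\sqrt8}\ \text{(position 1)},\qquad
\frac{a-c}{\sqrt2}\ \text{(position 2)}.
\]
All three have valuation at least 3.

There are $g_j\in\Gamma_{\{3,4,5\}}$ with $g_jy_j$ even. For $j=1,4$, take a descent on $\{3,4\}$. For $j=2,3$, the first two entries have valuation at least 3. So entries $3,4,5$ form a vector with even squared norm, which admits descents until it is even. Finally,
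\[
g_4(K^{-1}YK)g_1^{-1}=(g_4K^{-1}g_3^{-1})\,(g_3Yg_2^{-1})\,(g_2Kg_1^{-1}).
\]
Each bracket on the right joins two even vectors. It uses only four coordinates, and their squared norm has valuation at least 6. By Lemma~\ref{lem:four} each bracket is low. So are $g_1$ at $y_1$ and $g_4$ at $y_4$, and we are done.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pres}]
For $w=\sum_{t=0}^3w_t\omega^t\in\OO$ we have $|w|^2\in\sum_tw_t^2+\sqrt2\,\Z$. So the unit vectors in $\OO^N$ are just the $\omega^te_j$.

Every other unit vector $y$ has height $(k,m)$ with $k\geq1$, and we claim it is tame. Since $\nu(\|\delta^ky\|^2)=2k$, the number $m$ is even, and for $k\geq4$ Lemmas~\ref{lem:easy} and~\ref{lem:hard} apply. For $k\leq3$, the vector $2y$ is even and has squared norm 4. A non-zero even $w$ has $\sum_tw_t^2\geq2$. So $m=2$, and Lemma~\ref{lem:easy} applies.

In particular, descents followed by a monomial carry any unit vector to $e_N$. By induction on $N$, the map $\Gamma_N\to\U_N$ is onto. Also $\Gamma_1=\U_1=\langle\omega\rangle$.

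Let $g$ be in the kernel, and apply it to $e_N$. By repeated flattening, some word for $g$ visits only vectors $y=\omega^te_j$. Each letter $H$ in this word acts on two zero entries. Choose monomials $\mu_y$ with $\mu_ye_N=y$ and $\mu_{e_N}=1$. For a letter $f$ taking $y$ to $y'$, rule (M) puts $\mu_{y'}^{-1}f\mu_y$ in $\Gamma_{\{1,\dots,N-1\}}$. So $g$ lies there too, and $g=1$ by induction.
\end{proof}

\section{Gluing, and no hidden phases}\label{sec:tools}

To get back to circuits we need two consequences of Theorem~\ref{thm:pres}. Both start from some elementary remarks.

For a unit vector $v\in R^N$ put $r_v=1+(\omega-1)vv^\dagger$. Then
\begin{equation}\label{eq:refl}
\omega_j=r_{e_j},\qquad X_{jk}=r_{(e_j-e_k)/\sqrt2}^4,\qquad H_{jk}=r_{(i(\omega-1)e_j+(\omega+1)e_k)/2}^4.
\end{equation}
We just saw that $\U_N$ is transitive on unit vectors. Applying this to $\U_{N-1}$ shows that it is transitive on orthonormal pairs as well. In particular, $\U_N$ is generated by conjugates of $\omega_1$. Let $\Delta\cong\Z_8^N$ be its diagonal subgroup.

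\begin{lemma}\label{lem:perfect}
$\SU_N$ is generated by the subgroups $\SU_{\{j,j+1\}}$. For $N\geq3$ it is \emph{perfect}, that is, equal to its commutator subgroup.
\end{lemma}
\begin{proof}
The group $S$ generated by these subgroups is normalised by $\Delta$ and contains $\Delta\cap\SU_N$. Since $S\Delta$ contains every $\U_{\{j,j+1\}}$, it is $\U_N$. So $S=\SU_N$.

For $N\geq3$, the matrix $\omega_1\omega_2^{-1}$ is the commutator of $\omega_1^4X_{12}$ and $\omega_2\omega_3^{-1}$. So in $\U_N/[\SU_N,\SU_N]$ we have $r_v=r_{v'}$ whenever $v\perp v'$. Each vector in \eqref{eq:refl} is orthogonal to some $e_l$, so this quotient is generated by $\omega_1$. Its order is therefore at most $8=[\U_N:\SU_N]$.
\end{proof}

\paragraph{Gluing.} A homomorphism out of $\SU_N$ can be assembled from small pieces.

\begin{lemma}\label{lem:glue}
Let $N\geq5$ and let $E$ be a group. Suppose we have homomorphisms $\varphi_I:\SU_I\to E$, one for each interval $I$ of at most five consecutive coordinates, which are compatible with inclusions. Suppose that the images of $\varphi_I$ and $\varphi_J$ commute when $I,J$ are disjoint and of size two. Then the $\varphi_I$ extend to a homomorphism $\SU_N\to E$.
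\end{lemma}
\begin{proof}
We may take $E$ to be the universal group with these properties. Then $\Delta$ acts on $E$, by conjugating each $\SU_I$. Form $E^+=E\rtimes\langle\tau\rangle$, where $\tau$ has order 8 and acts as $\omega_1$.

Put $d_j=\varphi_{\{j,j+1\}}(\omega_j\omega_{j+1}^{-1})$. Conjugation by $d_j$ on $E$ is the action of $\omega_j\omega_{j+1}^{-1}$. By Lemma~\ref{lem:perfect} it is enough to check this on each $\SU_{\{k,k+1\}}$, and the two pairs are either disjoint or inside an interval of size three. It follows that $\omega_1\mapsto\tau$ and $\omega_j\omega_{j+1}^{-1}\mapsto d_j$ define a homomorphism $\Delta\to E^+$. It induces the given action on $E$, and agrees with $\varphi_I$ on $\Delta\cap\SU_I$.

So the $\varphi_I$ extend to compatible homomorphisms $\theta_I:\U_I\to E^+$. Their images still commute for disjoint pairs, and the image of $\theta_I$ commutes with that of $\omega_l$ for $l\notin I$.

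The images of the $X_{j,j+1}$ therefore satisfy the Coxeter relations of $S_N$, and permute the images of the $\omega_l$ correctly. This maps the monomial group to $E^+$. The image of $H_{12}$ commutes with the permutations fixing 1 and 2, so conjugating it by permutations defines images of all the $H_{jk}$, and (M) holds. Every other rule has at most five indices. It is thus conjugate under a permutation to an equation in $\U_{\{1,\dots,5\}}$, and holds too.

Theorem~\ref{thm:pres} now gives a homomorphism $\U_N\to E^+$. It agrees with $\theta_{\{j,j+1\}}$ by induction on $j$, because a permutation of $\{j,j+1,j+2\}$ conjugates $H_{j,j+1}$ to $H_{j+1,j+2}$. By Lemma~\ref{lem:perfect}, its restriction to $\SU_N$ lands in $E$ and extends every $\varphi_I$.
\end{proof}

\paragraph{No hidden phases.} Could a group look like $\SU_N$, except that some equations fail by a central element? The next lemma rules this out. In the usual terminology, the Schur multiplier of $\SU_N$ is trivial.

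\begin{lemma}\label{lem:schur}
Let $N\geq6$ and let $B$ be a perfect group. Any surjective homomorphism $B\to\SU_N$ with central kernel is an isomorphism.
\end{lemma}
\begin{proof}
We first show that every central extension of $\U_M$ by $\C^\times$ splits, for $M\geq2$. For commuting $f,g\in\U_M$, let $\langle f,g\rangle\in\C^\times$ be the commutator of any lifts. For fixed $g$, this is a homomorphism on the centraliser of $g$.

Put $\varepsilon=\langle\omega_2,\omega_1\rangle$. Lift $\omega_1$ to $t_1$ with $t_1^8=1$, and let $t_2$ be its conjugate by a lift of $X_{12}$. That lift has central square, so it exchanges $t_1$ and $t_2$. Hence $\langle X_{12},\omega_1\omega_2\rangle=\varepsilon$. But $X_{12}$ is conjugate to $\omega_2^4$ in $\U_{\{1,2\}}$, which centralises $\omega_1\omega_2$, so the same number is $\varepsilon^4$. Exchanging $t_1$ and $t_2$ also shows $\varepsilon=\varepsilon^{-1}$. So $\varepsilon=1$.

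This has two consequences. First, $t_1$ commutes with all lifts of $\U_{\{1\}}\times\U_{\{2,\dots,M\}}$, since the second factor is generated by conjugates of $\omega_2$. So conjugating $t_1$ gives well-defined lifts $t_v$ of the $r_v$, independent of the phase of $v$, with
\begin{equation}\label{eq:equiv}
t_v^8=1,\qquad \tilde g\,t_v\,\tilde g^{-1}=t_{gv}\quad\text{for every lift $\tilde g$ of every $g$}.
\end{equation}
Second, $t_1t_2$ commutes with all lifts of $\U_{\{1,2\}}$, since that group is generated by conjugates of $\omega_2$. By transitivity on orthonormal pairs, the product $t_vt_{v'}$ for such a pair depends only on the plane it spans.

Write $t_k=t_{e_k}$, $t_\pm=t_{(e_j\pm e_k)/\sqrt2}$ and $c=t_jt_k=t_+t_-$. Lift the generators as
\[
\tilde\omega_j=t_j,\qquad \tilde X_{jk}=t_-^4,\qquad \tilde H_{jk}=c^{-1}t_k^2t_-^2t_k^2.
\]
The last is a lift of $H_{jk}$ by (H2). Rules (M), (H1) and (H4) follow from \eqref{eq:equiv} and the invariance of $c$. For (H2), use $t_k^4t_-^2=t_+^2t_k^4$ to get
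\[
\tilde H_{jk}^2=c^{-2}\,t_k^2\,(t_-^2t_+^2)\,t_k^6=1.
\]
Then \eqref{eq:equiv} gives $\tilde H_{jk}t_k\tilde H_{jk}=t_-$. This proves the second equation of (H2), and substituting it into the definition of $\tilde H_{jk}$ proves the third. For (H3), by \eqref{eq:refl} one lift of $H_{12}H_{34}$ is $(t_vt_{v'})^4$, where $v,v'$ is an orthonormal basis of its $-1$ eigenspace. This plane is preserved by $H_{13}H_{24}$, so $\langle H_{12}H_{34},H_{13}H_{24}\rangle=1$. All the rules hold, and the extension splits by Theorem~\ref{thm:pres}.

Next take a central extension of $\SU_N$ by $\C^\times$. For each $j$, embed $\U_{N-1}$ in $\SU_N$ by putting the inverse determinant in position $j$. By the above, the extension splits over this subgroup, and so over the copy of $\SU_{N-1}$ that omits $j$. Two of these splittings differ by a character on their common $\SU_{N-2}$. That group is perfect, so they agree. Any five coordinates lie in one of these copies, so Lemma~\ref{lem:glue} glues the splittings into one over $\SU_N$.

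Finally, suppose the kernel of $B\to\SU_N$ is non-trivial. Then it has a non-trivial character $\chi$ with values in $\C^\times$. Pushing out along $\chi$ gives a central extension by $\C^\times$. This splits, so $\chi$ extends to a character of $B$, which is impossible for a perfect group.
\end{proof}

\section{A complete calculus for circuits}\label{sec:compl}

Now the wires come back. Call an element of $\SU_4$, placed on two wires, a \emph{brick}.

\begin{lemma}\label{lem:bricks}
(a) For $n\geq2$, bricks generate $\SU_{2^n}$. (b) Every brick is a product of $G_2$-conjugates of one-wire operators from $\SU_2$.
\end{lemma}
\begin{proof}
(a) The group $Q\subseteq\SU_{2^n}$ generated by bricks is normalised by the $\gT$ gates. Together with them it generates $G_n$, because $\gH\otimes1$ and $\CNOT\,(\gT^2\otimes1)$ are bricks. So $G_n/Q$ is abelian, and $Q$ contains the perfect group $\SU_{2^n}$.

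(b) Divide $G_2$ by the normal closure of the two copies of $\SU_2$. Since $\gH\gT^4\in\SU_2$, the quotient is generated by the two $\gT$ gates and controlled-$Z$. It is abelian, so the perfect group $\SU_4$ has trivial image.
\end{proof}

Let $E_n$ be the monoid of $n$-wire circuits modulo \emph{all} rules of width at most four. It is a group, as $\gH^2=\gT^8=\CNOT^2=1$. We prove by induction that taking matrices, $\pi:E_n\to G_n$, is an isomorphism. For $n\leq4$ this holds by definition. So let $n\geq5$, and recall that $G_n=\SU_{2^n}$.

An operator $g\in G_m$ on a specified set of $m\leq4$ wires has a well-defined class $[g]\in E_n$. Any matrix equation between such operators, involving at most four wires in total, holds between their classes.

For a wire $c$ and a bit $b$, let $\Lambda_c^bg$ apply $g$ when wire $c$ has value $b$, and do nothing otherwise. If $g$ has determinant one then so does $\Lambda_c^bg$, and by Fact~\ref{fact:GS} it needs no further wires. Let $B_c^b\subseteq E_n$ be generated by the $[\Lambda_c^bg]$, for bricks $g$ avoiding $c$. By Lemma~\ref{lem:bricks}(a), $\pi$ maps $B_c^b$ onto $\SU_{P(c,b)}$, where
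\[
P(c,b)=\{x\in\{0,1\}^n: x_c=b\}
\]
is a \emph{half-cube} of basis states.

\paragraph{Step 1: $B_c^0$ and $B_c^1$ commute.} Consider $[\Lambda_c^0g]$ and $[\Lambda_c^1g']$ for bricks $g,g'$. Their matrices commute. If the bricks share a wire, only four wires are involved and we are done.

If they don't, Lemma~\ref{lem:bricks}(b) writes $[\Lambda_c^1g']$ as a product of elements $[f][\Lambda_c^1u][f]^{-1}$. Here $f\in G_2$ acts on the wires of $g'$, and $u\in\SU_2$ acts on one of them. Now $[\Lambda_c^0g]$ commutes with $[f]$ because their wires are disjoint, and with $[\Lambda_c^1u]$ by a rule of width four.

\paragraph{Step 2: $\pi$ is injective on $B_c^b$.} Suppose $\beta=\prod_j[\Lambda_c^bg_j]$ has the identity matrix. Then $\prod_jg_j=1$ on the other $n-1$ wires, so $\prod_j[g_j]=1$ by induction. We have $[g_j]=[\Lambda_c^0g_j][\Lambda_c^1g_j]$, so Step 1 gives
\[
\beta^{-1}=\prod_j[\Lambda_c^{1-b}g_j]\in B_c^{1-b}.
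\]
By Step 1 again, $\beta$ is central in $B_c^b$. The group $B_c^b$ is perfect, being generated by images of $\SU_4$. So Lemma~\ref{lem:schur} shows that $B_c^b\to\SU_{P(c,b)}$ is an isomorphism. Call its inverse $\varphi_c^b$.

\paragraph{Step 3: half-cubes agree where they overlap.} Let $c\neq c'$. By Lemma~\ref{lem:bricks}(a), the group $\SU_{P(c,b)\cap P(c',b')}$ is generated by the operators $\Lambda_c^b\Lambda_{c'}^{b'}g$, for bricks $g$ avoiding $c$ and $c'$. Write $\Lambda_{c'}^{b'}g\in\SU_8$ as a product of bricks $g_j$ on its own three wires. Then
\[
\varphi_c^b(\Lambda_c^b\Lambda_{c'}^{b'}g)=\prod_j[\Lambda_c^bg_j]=[\Lambda_c^b\Lambda_{c'}^{b'}g],
\]
where the last equality is a rule of width four. By symmetry, $\varphi_{c'}^{b'}$ takes the same value.

\paragraph{Step 4: glue along a Gray code.} List the basis states in reflected Gray code order. Consecutive states differ in one bit, and the first two bits run through $00,01,11,10$ in four blocks.

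At most four bits change along an interval $I$ of at most five states. Since $n\geq5$, the interval lies in a half-cube $P(c,b)$. Let $\varphi_I$ be the restriction of $\varphi_c^b$. By Step 3 it does not depend on the choice of half-cube, so the $\varphi_I$ are compatible.

Disjoint intervals of size two are disjoint edges of the cube. An edge is a product of subsets of $\{0,1\}$, and disjoint products are disjoint in some factor. So the edges lie in opposite half-cubes, and the corresponding images commute by Step 1.

Lemma~\ref{lem:glue} now gives a homomorphism $\psi:G_n\to E_n$. The composite $\pi\psi$ is the identity, as it is so on the generators from Lemma~\ref{lem:perfect}.

\paragraph{Step 5: $\psi$ is onto.} The half-cubes $P(1,0)$, $P(1,1)$ and $P(2,1)$ are intervals of the Gray code. By Lemma~\ref{lem:perfect}, the image of $\psi$ therefore contains $B_1^0$, $B_1^1$ and $B_2^1$.

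From $B_1^0$ and $B_1^1$ we get $[g]$ for every brick $g$ avoiding wire 1. These generate all gates avoiding wire 1, since $E_{n-1}\cong\SU_{2^{n-1}}$ by induction. In particular we get the NOT gate on wire 2, which conjugates $B_2^1$ to $B_2^0$. In the same way, then, we get all gates avoiding wire 2. Only the $\CNOT$s between wires 1 and 2 are left, and these are conjugates of $\CNOT$s between wires 1 and 3 by the swap of 2 and 3. So $\psi$ is onto, $\pi$ is its inverse, and the induction is complete.

\paragraph{Finitely many rules.} For $m\leq4$, the group $G_m$ has index at most 8 in $\U_{2^m}$, which is finitely presented by Theorem~\ref{thm:pres}. The Reidemeister--Schreier procedure gives a finite presentation of $G_m$. Exact synthesis \cite{GS} converts it to one whose generators are the gates, and $\gH^2=\gT^8=\CNOT^2=1$ lets us eliminate inverses. These four finite lists derive every rule of width at most four, and hence every true equation. This proves Theorem~\ref{thm:main}.\qed

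\section{Real gates are not so lucky}\label{sec:real}

Was Lemma~\ref{lem:schur} just a technicality? For real matrices there is a hidden phase, the sign of a spinor, and it reverses the answer.

\begin{theorem}\label{thm:real}
Take any of the gate sets $\{\gX,\CNOT,\mathsf{Toffoli}\}$, $\{\gX,\CNOT,\mathsf{Toffoli},\gH\}$ or real-Clifford+CH. For $n>k\geq6$, the rules of width at most $k$ are not complete for ancilla-free circuits on $n$ wires.
\end{theorem}
\begin{proof}
For a non-empty proper subset $A$ of the wires, consider the map of Lie groups $\mathrm{SO}(2^{|A|})\to\mathrm{SO}(2^n)$ given by $g\mapsto g\otimes1$. It takes an even number of copies of $g$, so it sends every loop to the trivial class of $\pi_1(\mathrm{SO}(2^n))=\Z_2$. It therefore lifts to a unique continuous homomorphism $s_A$ into $\mathrm{Spin}(2^n)$. By uniqueness, these lifts are compatible with inclusions.

A gate or a wire crossing uses at most three wires, and has determinant one once we add an idle wire. Lift it by the corresponding $s_A$. The choice of idle wire does not matter, since two choices fit together into five wires. An equation on at most $k$ wires can be evaluated inside a single $s_A$ with $|A|=k$, so both sides have the same lift. This includes exchanging disjoint gates and sliding a gate past a crossing, since $k\geq6$.

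Each gate set has an $n$-wire circuit $C$ that swaps two disjoint pairs of basis states and fixes the rest. The first two realise every even permutation \cite{SPMH}, and for the third see \cite[Lemma~4.7]{Clement}. This matrix is a rotation by $\pi$ in one plane, so its lifts square to $-1$. Hence $CC$ has the identity matrix, but cannot be rewritten to the empty circuit.
\end{proof}

So the infinite rule schema in \cite{Clement} cannot be replaced by finitely many rules. Likewise, the seven equations of \cite{EquaCert} for four-bit Toffoli circuits are incomplete on seven or more wires.

\section{Where this came from: a short history of circuit rules}\label{sec:history}

\paragraph{Matrix rules.} Lowering denominators two entries at a time is the synthesis method of Giles and Selinger \cite{GS}. Greylyn \cite{Greylyn} turned it into a presentation of $\U_4$, and noted that just one case of his proof was tied to dimension four. Our heights and the induction behind Lemmas~\ref{lem:flat} and~\ref{lem:easy} follow his method. The same method gave presentations in all dimensions over the smaller rings $\Z[1/2,i]$ \cite{BSn}, $\Z[1/2]$ \cite{LRS} and $\Z[1/\sqrt2]$ \cite{FHK}; see \cite{EquaCert} for a repair of the last proof and for earlier work of Cl\'ement on that ring. The new ingredients in Theorem~\ref{thm:pres} are rule (H4) and Lemma~\ref{lem:hard}.

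\paragraph{From matrices to wires.} Bian and Selinger \cite{BS2} obtained the two-qubit Clifford+T rules from Greylyn's by Reidemeister--Schreier. The completeness proofs in \cite{CHMPV,Clement} translate relations between coordinates into equations between multi-controlled gates, and we borrowed the use of Gray codes from that approach. Those proofs keep a rule for each number of qubits. Section~\ref{sec:compl} avoids this by adding only one or two controls at a time, and showing that any resulting error is central.

\paragraph{Borrowed group theory.} Splitting a central extension by choosing canonical lifts and checking relations is Steinberg's method, as in \cite[\S5]{Milnor}. Lemma~\ref{lem:glue} is in the spirit of the Curtis--Tits and Phan amalgamation theorems. The spin cover of the alternating group goes back to Schur, and Theorem~\ref{thm:real} uses it much as \cite{CDP} uses the determinant.

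\paragraph{What next?} We now know how wide the Clifford+T rules must be, but Reidemeister--Schreier makes no promise that they are short. Nor have we shown that (H4) is independent of the old rules. For working by hand, the case made in \cite{CHKW} for spiders still stands.

\begin{open}
Find a short, readable presentation of the four-qubit Clifford+T group in terms of gates. By Section~\ref{sec:compl}, it will automatically be complete on every larger number of qubits.
\end{open}

\end{document}
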